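\documentclass[10pt]{article}
\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\Prep}{\mathbb{P}\overline{\rho}_{E,p}}
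\newcommand{\Hs}{H_{\rm s}}
\newcommand{\Hn}{H_{\rm ns}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}

\title{Galois representations of imaginary quadratic $\Q$-curves\\ modulo primes larger than $17$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the projective mod $p$ representation of a strict non-CM $\Q$-curve over an imaginary quadratic field is surjective for every prime $p>17$ not dividing an explicit nonzero number, built from the degree of the curve, the discriminant of the field and a generalised Bernoulli number. The threshold $17$ is optimal. The proof uses Eisenstein congruences at level $p^2$ and a new explicit inequality between the periods and the height of an abelian surface.
\end{abstract}

\section*{Introduction}

Let $E$ be an elliptic curve without complex multiplication over a number field $K$. By a theorem of Serre \cite{Serre}, the representation
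\[
\rho_{E,p}:\operatorname{Gal}(\Qb/K)\longrightarrow \GL(E[p])
\]
is onto for all but finitely many primes $p$, and Serre's uniformity question asks for a bound on the exceptions which does not depend on $E$. Over $\Q$ the expected bound is $37$, and beyond it only normalisers of nonsplit Cartan subgroups can be an obstruction \cite{Mazur78,BPR}. We look here for the true bound in another family of curves.

\begin{defi}
A \emph{$\Q$-curve} over a quadratic field $K$ is an elliptic curve $E/K$ which is isogenous over $\Qb$ to its conjugate. Its \emph{degree} $d(E)$ is the smallest degree of such an isogeny. It is \emph{strict} if no elliptic curve over $\Q$ is isogenous to it over $\Qb$.
\end{defi}

If such a curve has no complex multiplication and $p\nmid d(E)$, the projectivisation of $\rho_{E,p}$ extends to a representation
\[
\Prep:\operatorname{Gal}(\Qb/\Q)\longrightarrow\PGL(E[p]).
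\]
Suppose that $K$ is imaginary, of discriminant $-D$, and that $E$ is strict. Building on work of Ellenberg \cite{Ellenberg}, Le Fourn \cite{LeFourn} obtained the surjectivity of $\Prep$ for $p\nmid D\,d(E)$ and
\begin{equation}\label{old}
p>\max\bigl(2\cdot 10^{13},\ 50D^{1/4}\log D\bigr).
\end{equation}
The term depending on $D$ has been sharpened for particular fields (see for instance \cite{BEN}). Curves with extra level structure are treated in \cite{Lemos}, and the isogeny estimate responsible for the constant has been improved in \cite{FL,Furio}. Very recently, Turcas \cite{Turcas} deduced from the Bombieri--Lang conjecture an ineffective uniform bound for all non-CM curves over fields of given degree. Proofs of that conjecture have been announced by Alp\"oge and a collaborator, and by OpenAI. According to \cite[\S1.4]{Turcas}, the first announcement also states the bound $2^{2^{2^{20}}}[K:\Q]^4$ in Serre's question. We use none of these announcements, which say nothing about primes of moderate size.

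Our main result is the following.

\begin{mainthm}
Let $K$ be an imaginary quadratic field, with discriminant $-D$ and character $\chi$. Let $E$ be a strict $\Q$-curve over $K$ without complex multiplication, and let $d$ be the squarefree part of $d(E)$. Then $\Prep$ is surjective for every prime $p>17$ which does not divide
\[
D\,d(E)\,(d^2-1)\,L(-2,\chi).
\]
More precisely, let $p>17$ be a prime not dividing $D\,d(E)$. Then $\Prep$ is surjective or has image in the normaliser of a nonsplit Cartan subgroup, and it is surjective in each of the following cases.

$(a)$ The $j$-invariant of $E$ is integral.

$(b)$ There is an odd $k$ with $3\le k\le (p-3)/2$ such that $p\nmid (d^{k-1}-1)L(1-k,\chi)$.

$(c)$ The integer $d$ is a prime $\equiv3\bmod 4$, $p\equiv 1\bmod 4$, and $d$ is a square other than $1$ modulo $p$.

The theorem is false for $p=17$.
\end{mainthm}

The rational number $L(-2,\chi)$ is nonzero and of absolute value less than $D^{5/2}$. So for given $K$ and $d(E)$, only $O(\log(D\,d(E)))$ primes are left undecided, whereas \eqref{old} leaves every prime below its right-hand side. For $D=3,4,7,8,11,15$ we have $-L(-2,\chi)=\frac29,\frac12,\frac{16}7,3,6,16$. Over these fields and for $d\le 21$, we therefore get surjectivity at every $p>17$ not dividing $d(E)$. This covers the Frey $\Q$-curves of degree $2$ in \cite{BEN}, where the bounds were $p\ge 61$ for $D=4$ and $p\ge97$ for $D=8$.

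One would like surjectivity for \emph{all} $p>17$ not dividing $D\,d(E)$. We do not prove this. What remains is the nonsplit Cartan case with $j(E)$ nonintegral, for primes dividing all the numbers in $(b)$ at once.

The proof follows the plan of \cite{LeFourn}, with different tools.

$(\textbf{0})$ In section \ref{setup}, we reduce to squarefree degree and rule out the exceptional subgroups.

$(\textbf{I})$ In section \ref{integrality}, we show that $j(E)$ is integral if $\Prep$ is not surjective. The Borel and split Cartan cases are taken from \cite{LeFourn}. In the nonsplit Cartan case we assume $(b)$ or $(c)$, and we obtain a quotient of rank zero from an Eisenstein congruence instead of an average of $L$-values. This congruence is proved in the Appendix. Its principle goes back to Mazur \cite{Mazur79} and Stevens \cite{Stevens}, and the Eisenstein descent at level $p^2$ was studied by Gross and Lubin \cite{GrossLubin}.

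$(\textbf{II})$ In section \ref{height}, we bound the height of $E$ by about $\frac\pi6\sqrt d$. A remark on period lattices takes the place of Runge's method.

$(\textbf{III})$ In section \ref{isogeny}, we prove a lower bound, with small constants, for the height of an abelian surface having a short period (Proposition \ref{periods}). The proof uses Bost's slope method \cite{Bost}, as does the period theorem of Gaudron and R\'emond \cite{GR}. The gain comes from taking the determinant of all jets up to the Seshadri constant.

$(\textbf{IV})$ We apply this bound to a surface isogenous to $E\times E$, of the kind used in \cite{MW,LeFourn}. The result contradicts $(\textbf{II})$ as soon as $p\ge19$.

\section*{Notations}

\begin{tabular}{ll}
$K$, $-D$, $\chi$ & an imaginary quadratic field in $\Qb\subset\C$, its discriminant and its character.\\
$p$ & a prime number, at least $19$ unless stated otherwise.\\
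$G_F$ & the absolute Galois group of a field $F$.\\
$\sigma_t$ & the automorphism $\zeta\mapsto\zeta^t$ of $\Q(\mu_p)$.\\
$\Hs$ & the diagonal subgroup of $\GL_2(\Fp)$.\\
$\Hn$, $\Hn^+$ & a nonsplit Cartan subgroup of $\GL_2(\Fp)$ and its normaliser.\\
$h(B)$ & the stable Faltings height of $B$, for the metric $\|\alpha\|^2=2^{-\dim B}\left|\int\alpha\wedge\overline\alpha\right|$.
\end{tabular}

\smallskip
\noindent We say that $p$ divides a rational number if it divides its numerator. Arakelov degrees are divided by the degree of the ground field.

\section{Setup of the problem}\label{setup}

\subsection{$\Q$-curves and their projective representations}

Let $E$ be a strict $\Q$-curve over $K$ without complex multiplication, with conjugate $\overline E$, and suppose $p\nmid d(E)$. For $\sigma\in G_\Q$, let $\mu_\sigma:E^\sigma\to E$ be an isogeny of minimal degree. By definition, $\Prep(\sigma)$ is the class of $P\mapsto\mu_\sigma(\sigma P)$. Two isogenies of degree prime to $p$ between the same non-CM curves induce proportional maps on $p$-torsion. Hence $\Prep$ is a homomorphism, and it is unchanged by isogenies of degree prime to $p$.

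Let $C$ be the kernel of a generator of $\Hom(E,\overline E)$. It is a cyclic $G_K$-stable group of order $d(E)$. For $\delta\mid d(E)$, put $E_\delta=E/C[\delta]$. The conjugate of our generator is its dual up to sign, so
\[
\overline{E_\delta}\cong E_{d(E)/\delta}.
\]
If $d(E)=dn^2$, the curve $E_n$ is therefore $d$-isogenous to its conjugate $E_{dn}$, and $d\geq 2$ because $E$ is strict. (This is a special case of \cite{Elkies}.) Replacing $E$ by $E_n$, \emph{we assume from now on that $d(E)=d$ is squarefree}. Every $E_\delta$ is then a $\Q$-curve of degree $d$ over $K$.

Write $E(\C)=\C/\Omega$. Complex conjugation followed by the minimal isogeny $\overline E\to E$ lifts to a map
\begin{equation}\label{iota}
\iota(z)=\alpha\overline z,\qquad\text{with}\quad \iota(\Omega)\subset\Omega,\quad |\alpha|^2=d,\quad \iota^2=d.
\end{equation}

\subsection{The exceptional case}

If $p\nmid D$, the determinant of $\rho_{E,p}$ is onto, so the image of $\Prep$ is not contained in $\PSL(E[p])$. By Dickson's classification \cite[\S2]{Serre}, it is then either $\PGL(E[p])$, or contained in a Borel subgroup, or contained in the normaliser of a Cartan subgroup, or exceptional (isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$). The following standard lemma excludes the last case.

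\begin{lem}\label{inertia}
If $p\nmid D$, the image under $\Prep$ of an inertia group at $p$ contains an element of order at least $(p-1)/3\ge6$.
\end{lem}

\begin{proof}
There is an extension of $\Q_p^{\rm nr}$ of degree $e\le3$ over which a quadratic twist of $E$ is semistable. Normalise its valuation by $v(p)=e$. If the reduction is multiplicative or ordinary, inertia acts on the $p$-torsion through the cyclotomic and the trivial characters. This gives an element of projective order at least $(p-1)/e$.

If the reduction is supersingular, let $a$ be the coefficient of $t^p$ in the formal multiplication by $p$, and use the Newton polygon as in \cite[\S1.10]{Serre}. When $v(a)<e$, some $p$-torsion points have valuation $v(a)/(p^2-p)$, so there is an element of order $p$. When $v(a)\ge e$, all nonzero $p$-torsion points have valuation $e/(p^2-1)$. There is then an element of order at least $(p^2-1)/e$, hence of projective order at least $(p+1)/e$.
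\end{proof}

\subsection{Modular curves and their cusps}\label{cusps}

Let $X$ be the compactified modular curve over $\Q$ classifying elliptic curves $E'$ with an isomorphism $\phi:\Fp^2\to E'[p]$ (see \cite{DR}). Its geometric components are indexed by the Weil pairing $\zeta$ of $\phi(1,0)$ and $\phi(0,1)$. The group $\GL_2(\Fp)$ acts on $X$ over $\Q$ by $\phi\mapsto\phi\circ g$. For a subgroup $H$, we write $\pi_H:X\to X_H$ for the quotient. These curves have good reduction outside $p$.

The cusps of $X$ are the pairs $(\pm\lambda,\zeta)$, where $\lambda$ is a nonzero linear form on $\Fp^2$ and $\zeta$ is a primitive $p$-th root of unity. The Galois group acts on $\zeta$ only, and $g$ sends $(\pm\lambda,\zeta)$ to $(\pm\lambda\circ g,\zeta^{\det g})$. For $\ell\neq p$, a Tate curve $(\mathbb G_m/q^\Z,\phi)$ over $\Qb_\ell$ has the same reduction as the cusp $(\pm\lambda,\zeta)$, where $\zeta$ is its Weil pairing and $\phi(a)^p\equiv q^{\lambda(a)}$ modulo $q^{p\Z}$.

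The stabiliser of a cusp in $\GL_2(\Fp)/\pm1$ has order $p$. Hence $\pi_H$ is unramified at the cusps for $H=\Hs,\Hn,\Hn^+$. Since $\Hn$ is transitive on nonzero linear forms, the cusps of $X_{\Hn}$ form a single orbit under the $\sigma_t$, and so do those of $X_{\Hn^+}$.

Finally, let $w$ be the involution of $X_{\Hn}$ induced by $\Hn^+/\Hn$. Every $\lambda$ is fixed by an element of $\Hn^+\setminus\Hn$. This element has trace $0$, hence determinant $-1$. So $w$ acts on the cusps as $\sigma_{-1}$.

\section{Integrality of the $j$-invariant}\label{integrality}

\subsection{Borel and split Cartan cases}

These two cases were settled by Le Fourn with Mazur's method.

\begin{prop}[{\cite[Propositions 3.3 and 3.6]{LeFourn}}]\label{LF}
Let $E$ be a $\Q$-curve of squarefree degree $d$ over $K$, and let $p\ge19$ be prime to $d$. Then $j(E)$ is integral in each of the following cases.

$\bullet$ The image of $\Prep$ lies in a Borel subgroup, and either $p\neq41$ or $41\nmid D$.

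$\bullet$ The image of $\Prep$ lies in the normaliser of a split Cartan subgroup.
\end{prop}

\begin{rem}
The statement in \cite{LeFourn} omits $p=41$ in the Borel case. Its proof uses this only to ensure that a certain element of the component group $\Z/10\Z$ of $J_0(41)$ is not the element of order $2$. When $41$ is unramified in $K$, the table in the lemma preceding \cite[Proposition 3.3]{LeFourn} gives for this element the values $0,1,2,\frac23,\frac43$, that is $0,1,2,4,8$. None of them is $5$, so the proof applies unchanged.
\end{rem}

\subsection{Nonsplit Cartan case}

In this subsection and in the Appendix, we assume $p\nmid D$, and $(H,k,\eta)$ is a triple of one of two types.

(i) $H=\Hn^+$, $\eta=\chi$, and $k$ is odd with $3\le k\le(p-3)/2$ and $p\nmid L(1-k,\chi)$.

(ii) $H=\Hn$, $\eta=1$ and $k=2$.

\noindent The next proposition is proved in the Appendix.

\begin{prop}\label{quotient}
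There exist an abelian variety $A/\Q$ with good reduction outside $p$, a homomorphism $\Psi:\Jac(X_H)\to A$ over $\Q$ and a class $\xi\in\Jac(X_H)[p]$ supported on the cusps, such that:

$\bullet$ every point of $A(\Qb)$ on which $G_\Q$ acts through $\eta$ is torsion;

$\bullet$ $\Psi(\xi)\ne0$, and $\sigma_t\xi=t^{1-k}\xi$ for every $t\in\Fp^*$.
\end{prop}

We use it by comparing torsion points with their reductions, in the spirit of \cite[Chapter III, \S5]{Mazur77}.

\begin{lem}\label{compare}
Let $Z$ be a divisor of degree $0$ on $X_H$ with $\sigma Z=\eta(\sigma)Z$ for all $\sigma\in G_\Q$. Let $\cc$ be a cusp and $\Theta=\sum n_t\sigma_t$ with $n_t\in\Z$. If $Z$ and $\Theta\cc$ have the same reduction at a place of $\Qb$ above a prime $\ell\ne p$, then $\sum n_tt^{1-k}\equiv0\bmod p$.
\end{lem}

\begin{proof}
The point $\Psi(Z)$ is torsion by Proposition \ref{quotient}, and $\Psi(\Theta\cc)$ is torsion by the Manin--Drinfeld theorem. They have the same reduction, hence the same $p$-primary component $y$. If $\eta=1$, then $y$ is rational. If $\eta=\chi$, take $\sigma$ trivial on $\Q(\mu_p)$ and nontrivial on $K$. Then $y=\sigma y=-y$, so $y=0$.

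The cusps form one Galois orbit, so $\xi$ is the class of $\Theta'\cc$ for some $\Theta'=\sum n'_t\sigma_t$ with $\sum n_t'=0$. In both cases $\Theta'y=0$. Therefore the point
\[
\Bigl(\sum n_tt^{1-k}\Bigr)\Psi(\xi)=\Psi(\Theta\xi)=\Theta'\Psi(\Theta\cc)
\]
has trivial $p$-primary component. As $\Psi(\xi)$ has order $p$, the lemma follows.
\end{proof}

Suppose now that the image of $\Prep$ lies in the normaliser of a nonsplit Cartan subgroup. Let $\epsilon:G_\Q\to\Hn^+/\Hn=\{\pm1\}$ be the resulting character.

\begin{lem}\label{epsilon}
Under hypothesis $(c)$ of the Theorem, $\epsilon=\chi$.
\end{lem}

\begin{proof}
Both $d$ and $-d$ are squares modulo $p$. An element of trace $0$ and square $\pm d$ thus has distinct eigenvalues in $\Fp$, and does not lie in $\Hn$. Applied to \eqref{iota}, this shows that $\epsilon$ is odd, so $\epsilon\chi$ is even. No real quadratic field is unramified outside the prime $d\equiv 3\bmod4$. It therefore suffices to prove $\epsilon(\sigma)=\chi(\sigma)$ for $\sigma$ in an inertia group at $\ell\ne d$.

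For $\ell=p$, the image of inertia has order prime to $p$, so it is cyclic. Its order exceeds $2$ by Lemma \ref{inertia}, so it lies in the Cartan subgroup. Both characters are thus unramified at $p$.

Let $\ell\nmid dp$. If the reduction is potentially multiplicative, the valuations of $j(E)$ and $j(\overline E)$ have ratio $d^{\pm1}$. So $\ell$ splits in $K$ and $\Prep(\sigma)$ is unipotent, hence trivial.

Otherwise, choose a model of $E$ over $\Qb$ with good reduction $\widetilde E$. Its conjugate by $\sigma$ has the same reduction, and $\mu_\sigma$ reduces to an endomorphism $a_\sigma$ of $\widetilde E$ which induces $\Prep(\sigma)$. The map $\sigma\mapsto a_\sigma$ is multiplicative modulo $\Q^*$. If $\chi(\sigma)=1$, then $a_\sigma$ is an automorphism preserving the reduction of $C$. As $-1$ is not a square modulo $d$, it does not have order $4$. So $a_\sigma^3=\pm1$ and $\epsilon(\sigma)=1$. If $\chi(\sigma)=-1$, the previous case applied to $\sigma^2$ shows that the square of $a_{\sigma^3}$ is rational. Since $a_{\sigma^3}$ has degree $d$, it has trace $0$ and square $-d$. Hence $\epsilon(\sigma)=\epsilon(\sigma^3)=-1$.
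\end{proof}

\begin{prop}\label{nonsplit}
Suppose that $p\nmid dD$ and that the image of $\Prep$ lies in the normaliser of a nonsplit Cartan subgroup. If $(b)$ or $(c)$ holds, then $j(E)$ is integral.
\end{prop}

\begin{proof}
Suppose that $E$ becomes a Tate curve $\mathbb G_m/q^\Z$ at a place of $\Qb$ above $\ell$. We have $\ell\ne p$. Otherwise inertia would give an element with eigenvalues in $\Fp$ whose ratio generates $\Fp^*$, and its square could not lie in $\Hn$.

If $r\mid d$ is prime and $C[r]\ne\mu_r$, the kernel of the dual of $E\to E_r$ is $\mu_r$. After replacing $E$ by a suitable $E_\delta$, we may thus assume $C=\mu_d$. The isogeny $E\to E_\delta$ is then $x\mapsto x^\delta$, with target $\mathbb G_m/q^{\delta\Z}$.

Choose $\phi:\Fp^2\to E[p]$ carrying $\Hn^+$ to the given normaliser. Let $\phi_\delta$ be its composite with $E\to E_\delta$, and let $P_\delta$ be the image of $(E_\delta,\phi_\delta)$ in $X_H$. Passing from $\phi$ to $\phi_\delta$ preserves $\lambda$ and raises the Weil pairing to the power $\delta$. So if $P_1$ reduces to the cusp $\cc$, then $P_\delta$ reduces to $\sigma_\delta\cc$. Moreover, by the definition of $\Prep$, an element $\sigma\in G_\Q$ sends $(E_\delta,\phi_\delta)$ to $(E_{\delta'},\phi_{\delta'}\circ g)$. Here $g\in\Hn^+$ lifts $\Prep(\sigma)$, and $\delta'$ is $\delta$ or $d/\delta$ according as $\chi(\sigma)$ is $1$ or $-1$.

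Assume $(b)$, and use the triple of type (i) it provides. For the primes $r\mid d$, we choose signs $s_r$ such that
\[
\prod_{r\mid d} s_r=-1\qquad\text{and}\qquad 1+s_rr^{1-k}\not\equiv0\bmod p\quad\text{for all } r.
\]
The second condition imposes $s_r\equiv r^{k-1}$ if $r^{k-1}\equiv\pm1$, and nothing otherwise. If all signs are imposed, their product is congruent to $d^{k-1}\not\equiv1$, so it is $-1$. The choice is therefore always possible. Put $s_\delta=\prod_{r\mid\delta}s_r$ and $Z=\sum_{\delta\mid d}s_\delta[P_\delta]$. This divisor has degree $0$, and $\sigma Z=\chi(\sigma)Z$ because $s_{d/\delta}=-s_\delta$. It has the same reduction as $\prod_r(1+s_r\sigma_r)\cc$, which contradicts Lemma \ref{compare}.

Assume $(c)$, and use the triple of type (ii). By Lemma \ref{epsilon}, the points $P_1$ and $P_d$ of $X_{\Hn}$ are defined over $K$, with conjugates $wP_d$ and $wP_1$. So $Z=(1-w)([P_1]-[P_d])$ is rational. It has the same reduction as $(1-\sigma_{-1})(1-\sigma_d)\cc$. Lemma \ref{compare} gives $2(1-d^{-1})\equiv 0\bmod p$, contrary to $(c)$.
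\end{proof}

\begin{rem}\label{immersion}
In \cite{Ellenberg,LeFourn}, integrality is deduced from a quotient of rank zero through a formal immersion lemma of Darmon and Merel \cite{DM}, and no factor $d^{k-1}-1$ appears. We have avoided that lemma. The Hecke operators permute the cusps of $X_{\Hn^+}$, and we were not able to verify it for a prescribed quotient, cusp and prime of $\Q(\mu_p)$.
\end{rem}

\section{An upper bound for the height}\label{height}

For a lattice $\Omega\subset\C$, we put $\|z\|^2=|z|^2/\operatorname{area}(\C/\Omega)$. This is the Riemann form of the principal polarisation of $\C/\Omega$.

\begin{prop}\label{upper}
Let $E$ be a $\Q$-curve of squarefree degree $d\ge2$ over $K$, with period lattice $\Omega$.

$(a)$ Every nonzero $v\in\Omega$ satisfies $\|v\|^2\ge1/\sqrt d$.

$(b)$ If $j(E)$ is integral, then $2h(E)\le 1.048\sqrt d-\frac12\log d-3.65$.
\end{prop}

\begin{proof}
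$(a)$ The map $\iota$ of \eqref{iota} has irrational eigenvalues, so $v$ and $\iota v$ span a sublattice of finite index in $\Omega$. Hence $1\le\|v\|\,\|\iota v\|=\sqrt d\,\|v\|^2$.

$(b)$ Write $\Omega=\Z+\tau\Z$ with $\tau$ in the usual fundamental domain, and put $y=\operatorname{Im}\tau$ and $q=e^{2i\pi\tau}$. By $(a)$, we have $\sqrt3/2\le y\le\sqrt d$. The curve has potentially good reduction everywhere, and the two embeddings of $K$ are conjugate. So \cite[Proposition 1.1]{Silverman} gives
\[
2h(E)=\frac{\pi y}3-\log y-2\log(2\pi)-4\sum_{n\ge1}\log|1-q^n|.
\]
As $|q|\le e^{-\pi\sqrt3}$, the last two terms add up to less than $-3.65$. The function $\pi y/3-\log y$ is convex, and is smaller at $\sqrt3/2$ than at $\sqrt2$. Its maximum on our interval is therefore reached at $\sqrt d$.
\end{proof}

\section{An isogeny estimate and end of the proof}\label{isogeny}

\subsection{Short periods on abelian surfaces}

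Let $L$ be an ample real divisor class on an abelian surface. Its Seshadri constant $\varepsilon(L)$ is the infimum of $L\cdot\Gamma/\operatorname{mult}_0\Gamma$ over the irreducible curves $\Gamma$ through $0$. It is homogeneous and concave, hence continuous on the ample cone. We will use two known results.

$\bullet$ (Demailly; see \cite[Theorem 5.1.17]{Lazarsfeld}.) If $L$ is a line bundle and $T<\varepsilon(L)$, then for large $n$ the sections of $L^n$ generate all jets of order $\lfloor nT\rfloor$ at $0$.

$\bullet$ (Moret-Bailly, Bost; see \cite[\S4.2]{Bost}.) Let $\mathcal B$ be an abelian scheme over the ring of integers of a number field. Let $\mathcal L$ be a symmetric ample line bundle on it, trivialised along the zero section, with the metrics of translation invariant curvature for which this trivialisation is an isometry. Give $H^0(\mathcal B,\mathcal L)$ the $L^2$ norms for the Haar probability measures. This hermitian vector bundle is semistable, and its slope is $-\frac12h(\mathcal B)+\frac14\log\operatorname{rank}H^0(\mathcal B,\mathcal L)$ plus a constant depending only on the dimension.

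For $s>0$, we define
\[
W(s)=\frac s8-\frac12\log(4s)+\frac{11}{12}-\frac{6\zeta(3)}{s^2}.
\]

\begin{prop}\label{periods}
Let $B$ be an abelian surface over a number field $F$, with potentially good reduction everywhere. Let $L$ be an ample real combination of line bundles on $B$, let $m=L^2/2$, and let $0<T\le\varepsilon(L)$. Let $\Sigma$ be a set of embeddings $F\to\C$. For $\sigma\in\Sigma$, let $\rho_\sigma$ be the length of a nonzero period of $B_\sigma$ for the Riemann form of $L$. Then
\[
\frac1{[F:\Q]}\sum_{\sigma\in\Sigma}W\Bigl(\frac{\pi T}{\rho_\sigma^2}\Bigr)\le h(B)+\log\frac{\pi\sqrt m}{T}+\frac{11}6 .
\]
\end{prop}

\begin{proof}
The inequality is unchanged if $F$ is extended, or if $L$ and $T$ are multiplied by the same number. By continuity, we may thus assume that $T<\varepsilon(L)$ and that $(B,L)$ extends to a pair $(\mathcal B,\mathcal L)$ as above.

For every embedding $\sigma$, choose coordinates $z_1,z_2$ on the tangent space of $B_\sigma$ which are orthonormal for the Riemann form. If $\sigma\in\Sigma$, choose them so that the given period is $(\rho_\sigma,0)$. In these coordinates the period lattice has covolume $m$. Let $\omega$ be the cotangent module of $\mathcal B$ along the zero section. With the metrics $\|dz_1\wedge dz_2\|=1$, we get
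\[
\adeg\det\omega=h(B)+\tfrac12\log m.
\]

\emph{The slope inequality.} Let $n$ be large and $N=\lfloor nT\rfloor$. Let $\Ecal^l\subset H^0(\mathcal B,\mathcal L^n)$ be the saturated submodule of sections vanishing to order at least $l$ along the zero section. For $l\le N$, the leading term defines a map $\Ecal^l/\Ecal^{l+1}\to\operatorname{Sym}^l\omega$, which is an isomorphism over $F$. Taking determinants,
\begin{equation}\label{graded}
\adeg(\Ecal^l/\Ecal^{l+1})\le\frac{l(l+1)}2\Bigl(h(B)+\frac12\log m\Bigr)+\frac1{[F:\Q]}\sum_\sigma\log|\det M_{l,\sigma}|.
\end{equation}
Here $M_{l,\sigma}$ is the matrix of the Taylor coefficients of degree $l$ of an orthonormal basis of the orthogonal complement of $\Ecal^{l+1}_\sigma$ in $\Ecal^l_\sigma$. The sum over $l\le N$ of the left-hand sides is the degree of the quotient $\Ecal^0/\Ecal^{N+1}$. By semistability, it is at least $-O(n^2\log n)$.

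\emph{Bounds for Taylor coefficients.} A section of $L^n$ on $B_\sigma$ is an entire function $\theta$, with pointwise norm $|\theta(z)|e^{-\pi n(|z_1|^2+|z_2|^2)/2}$. By the mean value inequality on balls of radius $n^{-1/2}$, its supremum norm is $O(n)$ times its $L^2$ norm. Suppose that $\theta\in\Ecal^l_\sigma$ has supremum norm at most $1$. Write
\[
\theta=\sum_b\theta_b(z_1)z_2^b=\sum_{a,b}c_{ab}z_1^az_2^b,
\]
and fix $a,b$ with $a+b=l$. Put $\varphi(x)=\frac x2\log\frac{\pi e}x$, with $\varphi(0)=0$. Cauchy's inequality on the circle $|z_2|^2=b/(\pi n)$, and then in the same way in $z_1$, gives
\begin{equation}\label{gauss}
|\theta_b(z_1)|\le e^{n\varphi(b/n)+\pi n|z_1|^2/2},\qquad \log|c_{ab}|\le n\varphi(a/n)+n\varphi(b/n).
\end{equation}

Let now $\sigma\in\Sigma$ and $\rho=\rho_\sigma$. The function $\theta$ vanishes to order $l$ at every period, so $\theta_b$ vanishes to order at least $a$ on $\rho\Z$. The function $f(z)=\theta_b(z)e^{-\pi nz^2/2}$ satisfies $|f(z)|\le e^{n\varphi(b/n)+\pi n(\operatorname{Im}z)^2}$. So $f(z)/\sin(\pi z/\rho)^a$ is entire and bounded on horizontal strips. The maximum principle on the strip $|\operatorname{Im}z|\le Y$ gives
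\[
|c_{ab}|\,(\rho/\pi)^a\le e^{n\varphi(b/n)+\pi nY^2}\sinh(\pi Y/\rho)^{-a}.
\]
With $Y=a/(2n\rho)$, this becomes
\begin{equation}\label{strip}
\log|c_{ab}|\le n\varphi_\rho(a/n)+n\varphi(b/n),\qquad
\varphi_\rho(x)=x\log\frac{2\pi}\rho-\frac{\pi x^2}{4\rho^2}-x\log\bigl(1-e^{-\pi x/\rho^2}\bigr).
\end{equation}
This also holds for $a=0$, with $\varphi_\rho(0)=0$.

\emph{Passage to the limit.} We expand each determinant in \eqref{graded}, and bound its entries by \eqref{strip} if $\sigma\in\Sigma$ and by \eqref{gauss} otherwise. The factors $(l+1)!$ and the comparison of norms contribute $O(n^2\log n)$ in total. We sum over $l\le N$, divide by $n^3T^3/6$ and let $n$ tend to infinity. Writing $I(\varphi)=6T^{-3}\int_0^T(T-x)\varphi(x)\,dx$, we obtain
\begin{equation}\label{limit}
0\le h(B)+\frac12\log m+2I(\varphi)-\frac1{[F:\Q]}\sum_{\sigma\in\Sigma}\bigl(I(\varphi)-I(\varphi_{\rho_\sigma})\bigr).
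\end{equation}
We have $\int_0^1x(1-x)\log x\,dx=-\frac5{36}$ and $-\int_0^\infty x\log(1-e^{-x})\,dx=\zeta(3)$. With $s=\pi T/\rho^2$, it follows that
\[
I(\varphi)=\frac12\log\frac\pi T+\frac{11}{12},\qquad I(\varphi_\rho)\le\log\frac{2\pi}\rho-\frac s8+\frac{6\zeta(3)}{s^2}.
\]
Hence $I(\varphi)-I(\varphi_\rho)\ge W(s)$, and \eqref{limit} gives the result.
\end{proof}

To bound $\varepsilon(L)$ from below, we use an observation of Bauer and Szemberg \cite{Bauer}.

\begin{lem}\label{seshadri}
If $T\le\frac12\sqrt{7m}$, and $L\cdot\Gamma\ge T$ for every elliptic curve $\Gamma$ on $B_{\Qb}$, then $T\le\varepsilon(L)$.
\end{lem}

\begin{proof}
An irreducible curve $\Gamma$ which is not an elliptic curve has geometric genus at least $2$. If it has multiplicity $\mu$ at $0$, adjunction gives $\Gamma^2\ge\mu(\mu-1)+2\ge\frac78\mu^2$. By the Hodge index theorem, $L\cdot\Gamma\ge\sqrt{2m\,\Gamma^2}\ge\frac12\sqrt{7m}\,\mu$.
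\end{proof}

\subsection{Application to $\Q$-curves}

\begin{prop}\label{integral}
Let $E$ be a $\Q$-curve of squarefree degree $d\ge2$ over $K$, without complex multiplication and with integral $j$-invariant. For every prime $p\ge19$ not dividing $d$, the image of $\Prep$ lies neither in a Borel subgroup nor in the normaliser of a Cartan subgroup.
\end{prop}

\begin{proof}
Assume the contrary. In the Borel case, put $F=K$ and $M=dp$, and let $C'$ be the sum of $C$ and of the stable line of $E[p]$. In the Cartan case, put $M=d$ and $C'=C$. Let $F$ then be a quadratic extension of $K$ such that $\rho_{E,p}(G_F)$ lies in the Cartan subgroup, and let $\mathcal A\subset\End(E[p])$ be the algebra spanned by that subgroup. In both cases, the quotient of $E$ by any subgroup of $C'$ is a $\Q$-curve of degree $d$ over $K$ with integral $j$-invariant. Proposition \ref{upper} applies to all these quotients.

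\emph{The surface.} Identify $E[n]$ with $\Omega/n\Omega$. Let $R_0\subset\End_\Z(\Omega)$ be the ring of endomorphisms preserving $C'$. Put $R=R_0$ in the Borel case, and $R=\{x\in R_0:\ x\bmod p\in\mathcal A\}$ in the Cartan case. The index of $R$ in $\End_\Z(\Omega)$ is
\[
m=dp\quad\text{(Borel case)},\qquad m=dp^2\quad\text{(Cartan case)}.
\]
The abelian surface $\Hom_\Z(\Omega,E)\cong E^2$ has tangent space $U=\Hom_\Z(\Omega,\C)$ and period lattice $\End_\Z(\Omega)$. The group $G_F$ acts on its $dp$-torsion by left multiplication by elements of $R$. So $B=U/R$ and $B_0=U/R_0$ are defined over $F$, together with the isogenies $B\to B_0\to E^2$.

Let $(e_1,e_2)$ be an orthonormal basis of $\Omega\otimes\R$ for $\|\cdot\|$, and consider the hermitian form
\[
Q(x)=\|x(e_1)\|^2+\|x(e_2)\|^2
\]
on $U$. In the coordinates on $E^2$ given by a basis of $\Omega$, its matrix is real, symmetric, positive definite and of determinant $1$. Integral symmetric matrices are Riemann forms of line bundles on $E^2$ defined over $K$. Hence $Q$ is the Riemann form of an ample real combination $L$ of line bundles on $B$, and $L^2/2=m$. The identity of $\Omega$ is a period of $B$, with $Q(1)=2$. Let $\Sigma$ consist of the inclusion $F\subset\C$ and its complex conjugate, which are distinct. For both of them we can take $\rho_\sigma^2=2$.

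\emph{Its height.} Choose a basis $(\omega_1,\omega_2)$ of $\Omega$ such that $\omega_1$ generates $C'$ modulo $M$. Then $x\in R_0$ means $x(\omega_1)\in\Z\omega_1+M\Z\omega_2$ and $x(\omega_2)\in\Omega$. So $B_0\cong E/C'\times E$.

In the Cartan case, we claim that $h(B)=h(B_0)$. Multiplication by $p$ on $U$ induces an isogeny $B_0\to B$, whose kernel is isomorphic to $\mathcal A$, hence to $E[p]$, as a $G_F$-module. At each place above $p$, the compositum of $F$ and of the field of good reduction of $E$ has ramification index at most $6$ over $K$, since tame inertia is procyclic. Its absolute ramification index is thus at most $12<p-1$. By Raynaud's uniqueness theorem \cite[Th\'eor\`eme 3.3.3]{Raynaud}, the kernel of the isogeny between the abelian schemes is there isomorphic to the $p$-torsion of the smooth model of $E$. Faltings' formula \cite[Lemma 5]{Faltings} expresses the variation of the height in terms of the order of the kernel and of its module of invariant differentials. This variation is therefore the same as for $[p]:E\to E$, namely $0$.

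In all cases, Proposition \ref{upper} $(b)$ now gives
\begin{equation}\label{hB}
h(B)\le1.048\sqrt d-\tfrac12\log d-3.65.
\end{equation}

\emph{Its elliptic curves.} As $E$ has no complex multiplication, the tangent space of an elliptic curve $\Gamma\subset B$ is $\{x\in U:\ x(v)=0\}$ for some primitive $v\in\Omega$. It consists of the maps $x_u=\det(v,\cdot)\,u$ with $u\in\C$, and $Q(x_u)=\|v\|^2\|u\|^2$. Hence
\[
L\cdot\Gamma=\|v\|^2\,[\Omega:\{u\in\Omega:\ x_u\in R\}].
\]
Let $M_v$ be the product of the primes $r\mid M$ such that $v\bmod r$ lies in $C'[r]$. Each prime $r\mid M/M_v$ contributes a factor $r$ to the index. In the Cartan case, the prime $p$ contributes at least $p$, because $\mathcal A$ contains no plane of singular matrices. Moreover, $v/M_v$ is a period of $E/C'[M_v]$, of squared length $\|v\|^2/M_v$ for the principal polarisation of that curve. So $\|v\|^2/M_v\ge1/\sqrt d$ by Proposition \ref{upper} $(a)$. In every case we find
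\[
L\cdot\Gamma\ge\frac{\|v\|^2\,dp}{M_v}\ge p\sqrt d .
\]
By Lemma \ref{seshadri}, we can take $T=\frac12\sqrt{7dp}$ in the Borel case and $T=p\sqrt d$ in the Cartan case.

\emph{Conclusion.} Put $s=\pi T/2$. Since $d\ge2$ and $p\ge19$, we have $s\ge12$, so $W(s)\ge\frac s8-\frac12\log s+0.17$.

In the Borel case $[F:\Q]=2$, and Proposition \ref{periods} gives
\[
0.259\sqrt{dp}-\tfrac14\log(dp)-0.2\le W(s)\le h(B)+2.70.
\]
With \eqref{hB}, this yields
\begin{equation}\label{endB}
(0.259\sqrt p-1.048)\sqrt d+\tfrac14\log d\le\tfrac14\log p-0.75.
\end{equation}
In the Cartan case $[F:\Q]=4$, and we get
\[
0.098\,p\sqrt d-\tfrac14\log(p\sqrt d)-0.03\le\tfrac12W(s)\le h(B)+2.98.
\]
With \eqref{hB}, this yields
\begin{equation}\label{endC}
(0.098\,p-1.048)\sqrt d+\tfrac38\log d\le\tfrac14\log p-0.64.
\end{equation}
At $p=19$, the coefficients of $\sqrt d$ in \eqref{endB} and \eqref{endC} exceed $0.08$ and $0.8$, while the right-hand sides are less than $0$ and $0.1$ respectively. For $p\ge19$, these coefficients grow faster than the right-hand sides. Both inequalities are therefore false for all $p\ge19$ and $d\ge2$.
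\end{proof}

We can now give the detailed form of the main theorem.

\begin{thm}\label{detailed}
Let $E$ be a strict $\Q$-curve without complex multiplication over the imaginary quadratic field $K$, and let $p\ge19$ be a prime not dividing $d(E)$.

$\bullet$ The image of $\Prep$ is not contained in a Borel subgroup, except possibly if $p=41$ and $41\mid D$.

$\bullet$ It is not contained in the normaliser of a split Cartan subgroup.

$\bullet$ If it is contained in the normaliser of a nonsplit Cartan subgroup, then $j(E)$ is not integral. If moreover $p\nmid D$, then conditions $(b)$ and $(c)$ both fail.

$\bullet$ If $p\nmid D$, it is not contained in an exceptional subgroup.
\end{thm}

\begin{proof}
By section \ref{setup}, we may assume that $d(E)$ is squarefree. The first two points follow from Propositions \ref{LF} and \ref{integral}. The third follows from Propositions \ref{nonsplit} and \ref{integral}, and the last from Lemma \ref{inertia}.
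\end{proof}

\begin{proof}[Proof of the Theorem of the introduction]
The statements for $p>17$ follow from Theorem \ref{detailed} and Dickson's classification, the first one being case $(b)$ with $k=3$.

For $p=17$, take $K=\Q(\sqrt{-15})$ and $t=\frac12\bigl(\frac{1+\sqrt{-15}}2\bigr)^7$. The curve $X_0(2)$ is parametrised by $j=(t+16)^3/t$, with Fricke involution $t\mapsto 2^{12}/t$. As $t\overline t=2^{12}$, we obtain a $\Q$-curve $E$ of degree $2$ whose $j$-invariant is, up to conjugation,
\[
\frac{11779+2041\sqrt{-15}}8 .
\]
This number has norm $293^3/8$, so $E$ has no complex multiplication. The curve is strict because $2$ is not a square. The same $j$-invariant occurs in Ozman and Siksek's list of the quadratic points of $X_0(34)$ \cite{OS}, so $E$ has a $17$-isogeny over $K$. Hence $\mathbb P\overline\rho_{E,17}$ is not surjective, although $17$ does not divide $D\,d(E)(d^2-1)L(-2,\chi)=-15\cdot2\cdot3\cdot16$.
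\end{proof}

We end with two comments. First, \cite{LeFourn} obtains the integrality of $j(E)$ in the nonsplit Cartan case for $p>50D^{1/4}\log D$ prime to $D$. We have not used this result (see Remark \ref{immersion}). Combined with case $(a)$, it removes the constant $2\cdot10^{13}$ from \eqref{old}, and confines the primes left open by our theorem to $p\le50D^{1/4}\log D$.

Second, the hypothesis that $K$ is imaginary is needed in two places. It gives the right parity in the Appendix, and it keeps the period lattice away from the cusp in section \ref{height}. Our arguments therefore do not cover real quadratic fields, or elliptic curves over $\Q$.

\section{Appendix: Twisted periods of modular units}

We prove Proposition \ref{quotient}. We first build cuspidal points of order $p$ on all Cartan curves at once. We then show that the one on the split Cartan curve survives in a quotient of rank zero, and transfer this to the nonsplit curve.

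\subsection{Cuspidal points of order $p$}

Let $X^{1}$ be the component of $X$ uniformised by $\tau\mapsto\bigl(\C/(\Z\tau+\Z),\ a\mapsto(a_1\tau+a_2)/p\bigr)$, and put $X^n=\sigma_n(X^1)$. Write $z=\tau/p$, $q=e^{2i\pi z}$ and $\zeta=e^{2i\pi/p}$. The curve $X_{\Hs}$ is isomorphic to $X_0(p^2)$ over $\Q$, with $z$ as the usual variable.

Fix an integer $c>1$, prime to $6$, which is a primitive root modulo $p$. For $a\in\Fp^2\setminus\{0\}$, let $\vartheta_a$ be Kato's Siegel unit ${}_cg_a$ \cite[\S1]{Kato}. It is a function on $X$, defined over $\Q$ and with divisor supported on the cusps, whose value at $(E',\phi)$ depends only on $(E',\phi(a))$. Its order at the cusp $(\pm\lambda,\zeta')$ depends only on $\pm\lambda(a)$. On $X^1$ it equals $g_a^{c^2}/g_{ca}$ up to a constant, where for $0<a_1<p$,
\begin{equation}\label{siegel}
g_a=q^{\frac p2B_2(a_1/p)}\prod_{\substack{n>0\\ n\equiv a_1\ (p)}}(1-\zeta^{a_2}q^n)\prod_{\substack{n>0\\ n\equiv -a_1\ (p)}}(1-\zeta^{-a_2}q^n).
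\end{equation}

Let $V$ be the space of homogeneous polynomials of degree $2k-2$ on $\Fp^2$, with the action $(gv)(a)=\det(g)^{k-1}v(g^{-1}a)$. As $2k-2<p$, it is an irreducible representation of $\GL_2(\Fp)$. For $v\in V$, define a function $u_v$ on $X$ by
\[
u_v|_{X^n}=\prod_{a\ne0}\vartheta_a^{[n^{k-1}v(a)]},
\]
where $[x]$ is the representative of $x$ in $\{0,\dots,p-1\}$. From the definitions,
\begin{equation}\label{equivariance}
g^*u_v=u_{gv},\qquad \sigma_t(u_v)=u_{t^{1-k}v}.
\end{equation}
Since $0<2k-2<p-1$, the polynomial $v$ vanishes at $0$ and sums to $0$ on every affine line. So the order of $u_v$ at every cusp is divisible by $p$. Let $\kappa(v)\in\operatorname{Pic}^0(X)[p]$ be the class of $\frac1p\dv u_v$. Changing the exponents by multiples of $p$ does not change this class, so $\kappa$ is linear.

Put $v_{\rm s}=(a_1a_2)^{k-1}$, and let $v_{\rm ns}$ be the $(k-1)$-th power of the norm form attached to $\Hn$. Then $v_{\rm s}$ is fixed by $\Hs$. The polynomial $v_{\rm ns}$ is fixed by $\Hn$, and by $\Hn^+$ if $k$ is odd. The two corresponding functions descend to $X_{\Hs}$ and $X_H$. Their divisors are still divisible by $p$ there, by subsection \ref{cusps}. Dividing these divisors by $p$, we get cuspidal classes $\xi_{\rm s}\in J_0(p^2)[p]$ and $\xi\in\Jac(X_H)[p]$ with
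\[
\pi_{\Hs}^*\xi_{\rm s}=\kappa(v_{\rm s}),\qquad\pi_H^*\xi=\kappa(v_{\rm ns}).
\]
The degrees of $\pi_{\Hs}$ and $\pi_H$ are prime to $p$. In particular $\pi_H^*$ is injective on $p$-torsion, and \eqref{equivariance} gives $\sigma_t\xi=t^{1-k}\xi$.

\subsection{Computation of a period}

According to the type (i) or (ii) of our triple, we put
\[
\gamma=\sum_{b\bmod D}\chi(b)\Bigl\{\frac bD,\infty\Bigr\}\qquad\text{or}\qquad\gamma=\{0,\infty\}-\Bigl\{\frac12,\infty\Bigr\}.
\]
This is a cycle on $X_0(p^2)$, because all the finite endpoints are equivalent to $0$. Write $\gs(\cdot)$ for Gauss sums. In type (i), put $\eta'=\chi$ and $\beta=\gs(\chi)$. In type (ii), let $\eta'$ be the trivial character modulo $2$ and put $\beta=2$. Let $f=\sum_{n\ge1} a_nq^n$ be a series such that $df$ is a differential on $X_0(p^2)$, holomorphic along $\gamma$. Then
\begin{equation}\label{twist}
\int_\gamma df=-\beta\lim_{y\to0}\sum_{n\ge1}\eta'(n)a_ne^{-2\pi ny}.
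\end{equation}
Let $\gamma'$ be a cycle which avoids the cusps, obtained by modifying $\gamma$ in small discs around $0$ and $\infty$. Let $u$ be the function on $X_0(p^2)$ induced by $u_{v_{\rm s}}$.

\begin{lem}\label{period}
The integer $\frac1{2i\pi}\int_{\gamma'}d\log u$ is not divisible by $p$.
\end{lem}

\begin{proof}
Fix a prime $\mathfrak p$ of $\Q(\mu_{p-1})$ above $p$. Let $\psi$ be the character modulo $p$ with $\psi(x)\equiv x^{k-1}\bmod\mathfrak p$. It is nontrivial, and $\psi\eta$ is odd. By \eqref{siegel},
\[
\sum_{a_1a_2\ne0}\psi(a_1a_2)\,d\log g_a=d\Fcal,\qquad\text{where}\quad \Fcal=-2\gs(\psi)\sum_{n,l\ge1}\frac{\psi(n)\overline\psi(l)}l\,q^{nl}.
\]
For $t\in\Fp^*$, the product $U_t=\prod_{a_1a_2=t}\vartheta_a|_{X^1}$ is a function on $X_0(p^2)$. We have
\[
u=\prod_tU_t^{[t^{k-1}]},\qquad \sum_t\psi(t)\,d\log U_t=\bigl(c^2-\overline\psi(c)^2\bigr)d\Fcal.
\]
The periods of the $d\log U_t$ lie in $2i\pi\Z$. So the integer in the lemma is congruent modulo $\mathfrak p$ to
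\[
\bigl(c^2-\overline\psi(c)^2\bigr)\,\Pi,\qquad\text{where}\quad\Pi=\frac1{2i\pi}\int_{\gamma'}d\Fcal .
\]
The first factor is a $\mathfrak p$-unit, because $p-1\nmid 2k$.

Above the cusps $\infty$ and $0$, the order of $\vartheta_a$ depends on only one of the two coordinates of $a$. Summing over the other coordinate, we see that $d\Fcal$ has no pole at these two cusps. We may thus replace $\gamma'$ by $\gamma$. By \eqref{twist} and the Mellin transform,
\[
\Pi=\frac{\beta\,\gs(\psi)}{i\pi}\,L(0,\psi\eta')\,L(1,\overline\psi\eta').
\]
An odd primitive character $\theta$ of conductor $N$ satisfies $L(0,\theta)=-B_{1,\theta}$ and $L(1,\overline\theta)=i\pi\,\gs(\overline\theta)B_{1,\theta}/N$ \cite[Theorems 4.2 and 4.9]{Washington}. With the usual relations between Gauss sums, we get
\[
\Pi=\overline\psi(D)\chi(p)\,B_{1,\psi\chi}^2\quad\text{in type (i)},\qquad
\Pi=\bigl(1-\psi(2)\bigr)\bigl(2-\overline\psi(2)\bigr)B_{1,\psi}^2\quad\text{in type (ii)}.
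\]
By the Kummer congruences \cite[Theorem 5.11, Corollaries 5.13 and 5.15]{Washington}, $B_{1,\psi\eta}$ is $\mathfrak p$-integral and congruent to $-L(1-k,\eta)$. This is a unit by hypothesis in type (i). In type (ii) it is $1/12$, and $\Pi\equiv-1/96$. So $\Pi$ is a $\mathfrak p$-unit.
\end{proof}

\subsection{The quotient of rank zero}

Up to isogeny, $J_0(p^2)$ is the product of isotypic subvarieties indexed by the Galois orbits of newforms $f$ of level $p$ or $p^2$. Their homology groups are orthogonal for the intersection pairing, as the Hecke operators prime to $p$ are self-adjoint. By a theorem of Shimura, the vanishing of $L(f\otimes\eta,1)$ depends only on the orbit of $f$. Let $J'$ be the sum of the isotypic subvarieties for which this value is zero, and put
\[
A=J_0(p^2)/J'.
\]
By the theorem of Kolyvagin and Logachev \cite{KL} (or \cite[Corollary 14.3]{Kato}), the points of $A$ on which $G_\Q$ acts through $\eta$ are torsion.

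If $L(f\otimes\eta,1)=0$, formula \eqref{twist} shows that $f(z)dz$ has integral $0$ along $\gamma$. The same holds for $f(pz)dz$ when $f$ has level $p$. So $\gamma$ has no component in $H_1(J',\Q)$, and is orthogonal to $H_1(J',\Z)$.

\begin{lem}\label{survives}
The class $\xi_{\rm s}$ does not lie in $J'$.
\end{lem}

\begin{proof}
Let $\beta_0$ be the preimage under $u$ of a general ray from $\infty$ to $0$. It is a chain with boundary $\dv u$. As in Abel's theorem, every holomorphic differential has integral $0$ on it. Let $\beta_1$ be a chain with boundary $\frac1p\dv u$. Under the identification of $J_0(p^2)[p]$ with $H_1(X_0(p^2),\Z/p\Z)$, the class $\xi_{\rm s}$ corresponds to the cycle $p\beta_1-\beta_0$. Modulo $p$, the intersection number of this cycle with $\gamma'$ is, up to sign, the winding number of $u$ along $\gamma'$. It is nonzero by Lemma \ref{period}. On the other hand, every point of $J'[p]$ is represented by a class in $H_1(J',\Z)$, which is orthogonal to $\gamma'$.
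\end{proof}

\begin{proof}[Proof of Proposition \ref{quotient}]
Only the construction of $\Psi$ remains. Let $\Phi:\operatorname{Pic}^0(X)\to A$ be the direct image by $\pi_{\Hs}$, followed by the quotient map. Then $\Phi(\kappa(v_{\rm s}))$ is the image of $\deg(\pi_{\Hs})\,\xi_{\rm s}$, which is nonzero by Lemma \ref{survives}. So the linear map $\Phi\circ\kappa$ is nonzero on $V$. As $V$ is irreducible, it is spanned by the translates of $v_{\rm ns}$. Hence $\Phi(\kappa(gv_{\rm ns}))\ne0$ for some $g\in\GL_2(\Fp)$. The homomorphism $\Psi=\Phi\circ g^*\circ\pi_H^*$ is defined over $\Q$, and $\Psi(\xi)=\Phi(\kappa(gv_{\rm ns}))\ne0$ by \eqref{equivariance}.
\end{proof}

\end{document}
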